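\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\vp}{\mathfrak{p}}
\newcommand{\vn}{\mathfrak{n}}
\newcommand{\sph}{\mathbb{S}^2}
\newcommand{\lb}{\mathcal{I}_{\vp}}
\newcommand{\lbt}{\mathcal{I}_{\vp(t)}}
\newcommand{\Cn}{\mathcal{C}_{2n}}
\newcommand{\ZT}{\mathbb{Z}_2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\lam}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\re}{\operatorname{Re}}

\title{Critical $\mathbb{Z}_2$ eigensections branched at regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

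\begin{abstract}
In this article, we give a short proof of the theorem of Chen--He that, for each $n>1$, infinitely many configurations of $2n$ points on the round sphere carry a critical $\ZT$ eigensection. Our configurations are regular $2n$-gons on circles of latitude, and the eigensections we obtain are moreover non-degenerate. The tools are Green's formula and the intermediate value theorem, applied to two mixed boundary value problems on a spherical lune.
\end{abstract}

\maketitle

\section{Introduction}

A configuration is a set $\vp$ of $2n$ distinct points on the unit sphere $\sph$, and $\Cn$ denotes the space of configurations. Each $\vp$ determines a flat real line bundle $\lb\to\sph\setminus\vp$, whose monodromy around every point of $\vp$ is $-1$. By a $\ZT$ eigensection we mean a nonzero smooth section $f$ of $\lb$ with $-\Delta f=\lam f$ and $\int|df|^2<\infty$. It is \textbf{critical} if $|df|$ has a H\"older continuous extension to $\sph$ which is zero on $\vp$, and then $\vp$ is called a critical configuration. Equivalently, $f$ vanishes to order at least $\frac32$ at every point of $\vp$. If the order is exactly $\frac32$ at every point, $f$ is \textbf{non-degenerate}.

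The cone over a critical eigensection gives a homogeneous $\ZT$ harmonic $1$-form on $\RR^3$, branched along $2n$ rays. Such forms arise as tangent cones in the work of Taubes \cite{Tau14}, and have recently served as vertex models for forms branched along graphs \cite{CH26}. Taubes--Wu \cite{TW20,TW24} developed the theory of these eigensections and found examples with the symmetries of the Platonic solids. This leads to the following question.

\begin{question}
How many critical configurations does $\Cn$ contain?
\end{question}

Chen--He gave the following answer.

\begin{theorem}[{\cite[Theorem 1.2]{CH24}}]\label{thm:CH}
If $n>1$, the set of critical configurations in $\Cn$ is infinite.
\end{theorem}

In this paper, we give a short and self-contained proof of a stronger statement. Let $\theta\in[0,\pi]$ be the distance from the north pole and $\varphi$ the longitude. For $0<t<\pi$, consider the regular $2n$-gon
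\[
\vp(t)=\{p_0,\dots,p_{2n-1}\},\qquad p_j=(\theta=t,\ \varphi=j\pi/n).
\]

\begin{theorem}\label{thm:main}
Let $n>1$. For infinitely many $t\in(0,\pi)$, the bundle $\lbt$ has a non-degenerate critical eigensection. In particular, $\Cn$ contains infinitely many pairwise non-congruent critical configurations.
\end{theorem}

The underlying mechanism is due to Chen--He \cite[Section 6]{CH24}: along a path of configurations with dihedral symmetry, a crossing of an even and an odd eigenvalue forces criticality, and a multiplicity bound keeps the crossings from accumulating at finitely many configurations. Their path consists of a $(2n-1)$-gon together with a pole. To follow the spectrum along it, they decompose the eigenspaces into representations of a lifted dihedral group, prove spectral convergence on a compactification of $\Cn$, and derive strict monotonicity from the Taubes--Wu variation formula.

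None of these steps is needed here. For $\vp(t)$, the even and odd eigenvalues are those of the Dirichlet energy on nested subspaces of one fixed Hilbert space. Their continuity on the closed interval $[0,\pi]$ is then elementary, and both ends are described by ordinary spherical harmonics. The multiplicity bound we prove does not apply to the equatorial polygon, and we avoid that polygon by using two consecutive odd eigenvalues.

All the points of $\vp(t)$ are equivalent under rotation, so non-degeneracy costs only one more line. This part of Theorem \ref{thm:main} appears to be new for general $n$, since the examples of \cite[Section 6]{CH24} are degenerate at the pole when $n>2$. Non-degeneracy is one of the hypotheses of the rigidity theorem of Haydys--He--Salm \cite{HHS26}. We do not discuss the genericity, rigidity and non-existence results of \cite{CH24}.

\section{$\ZT$ eigensections and their leading coefficients}

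In this section, we fix $\vp\in\Cn$ and prove one identity for leading coefficients, together with a bound on vanishing orders. The expansion and the identity go back to Taubes--Wu \cite[Section 4 and Appendix]{TW20}. Lemmas \ref{lem:lower}, \ref{lem:green} and \ref{lem:order} are variants of \cite[Proposition 4.3, Lemma 4.6, Corollary 4.10]{CH24}. We include the proofs. Throughout, $V_\lam$ is the space of eigensections with eigenvalue $\lam$, together with $0$.

\subsection{Local expansions}

Let $r$ be the distance to a point $x$, and $0<\epsilon<1$. The logarithmic cut-off function $\chi_\epsilon$ equals $0$ for $r\le\epsilon^2$, equals $1$ for $r\ge\epsilon$, and is affine in $\log r$ in between. It satisfies
\begin{equation}\label{eq:cutoff}
\int|d\chi_\epsilon|^2=\MO(1/|\log\epsilon|)\longrightarrow 0\qquad\text{as }\epsilon\to0.
\end{equation}
Multiplying test functions by $\chi_\epsilon$ gives the standard fact that points are removable: if $c$ is smooth on a disk, a finite energy solution of $\Delta u+cu=0$ on the punctured disk extends to a smooth solution on the disk.

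In the expansions below, error terms may be differentiated: the $j$-th derivatives of a term $\MO(|z|^s)$ are $\MO(|z|^{s-j})$.

\begin{lemma}\label{lem:expansion}
Let $f$ be an eigensection and $z$ a holomorphic coordinate centered at $p\in\vp$. There are an integer $k\ge0$ and a complex number $a\ne0$ such that
\begin{equation}\label{eq:expansion}
f=\re\big(az^{k+\frac12}\big)+\MO\big(|z|^{k+\frac32}\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $z=w^2$. Then $f$ becomes an odd function of $w$ with finite energy, solving $\Delta_wf+cf=0$ with $c$ real analytic. It extends over $w=0$, and is real analytic by elliptic regularity. It is not identically zero, since $f$ is real analytic on the connected surface $\sph\setminus\vp$. The lowest term of its Taylor series is harmonic and of odd degree, so it equals $\re(aw^{2k+1})$. The other terms have degree at least $2k+3$.
\end{proof}

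We call $\vn_p(f):=k$ the order of $f$ at $p$, and set $\vn_p(0)=\infty$. By \eqref{eq:expansion}, an eigensection $f$ is critical exactly when $\vn_p(f)\ge1$ for all $p\in\vp$, and non-degenerate exactly when $\vn_p(f)=1$ for all $p\in\vp$.

Choose a coordinate $z_p$ at each $p\in\vp$, and let $a_p(f)$ be the coefficient of $z_p^{1/2}$ in \eqref{eq:expansion}. Thus $a_p(f)=0$ exactly when $\vn_p(f)\ge1$. Its sign depends on a choice of sheet. We make the same choice for all sections, so that products $a_p(f)a_p(g)$ are well defined.

\subsection{Rotations and an algebraic identity}

A rotation field is a vector field $X(x)=q\times x$ on $\sph$, where $q\in\RR^3$. It commutes with $\Delta$, and for $q\neq0$ it vanishes exactly at $\pm q/|q|$. The number $\xi_p(X):=(Xz_p)(p)$ takes every complex value as $X$ varies. Differentiating \eqref{eq:expansion} gives
\begin{equation}\label{eq:Xf}
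Xf=\big(k+\tfrac12\big)\re\big(a\,\xi_p(X)\,z_p^{k-\frac12}\big)+\MO\big(|z_p|^{k+\frac12}\big).
\end{equation}

\begin{lemma}\label{lem:lower}
If $f\in V_\lam$ is critical and $X$ is a rotation field, then $Xf\in V_\lam$. Moreover, $\vn_p(Xf)=\vn_p(f)-1$ if $X(p)\ne0$, and $\vn_p(Xf)\ge\vn_p(f)$ if $X(p)=0$.
\end{lemma}

\begin{proof}
The section $Xf$ solves the same equation as $f$. By \eqref{eq:Xf}, its differential is $\MO(|z_p|^{-1/2})$ near each $p$, so it has finite energy. Its orders are read off from \eqref{eq:Xf}.
\end{proof}

\begin{lemma}\label{lem:green}
For all $f,g\in V_\lam$ and every rotation field $X$,
\begin{equation}\label{eq:green}
\sum_{p\in\vp}\re\big(a_p(f)\,a_p(g)\,\xi_p(X)\big)=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $h=Xg$. The vector field $f\nabla h-h\nabla f$ on $\sph\setminus\vp$ is single-valued and divergence free, so its fluxes through the small circles $|z_p|=r$ add up to zero. Near $p$, write $z_p=re^{i\psi}$, $a=a_p(f)$ and $b=a_p(g)\xi_p(X)$. Then
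\[
f=r^{\frac12}\re(ae^{i\psi/2})+\MO(r^{\frac32}),\qquad
h=\tfrac12r^{-\frac12}\re(be^{-i\psi/2})+\MO(r^{\frac12}).
\]
By conformal invariance, the flux through $|z_p|=r$ is
\begin{align*}
\int_0^{2\pi}(f\pa_rh-h\pa_rf)\,r\,d\psi
&=-\frac12\int_0^{2\pi}\re(ae^{i\psi/2})\re(be^{-i\psi/2})\,d\psi+\MO(r)\\
&=-\frac\pi2\re(ab)+\MO(r).
\end{align*}
Sum over $p$ and let $r\to0$.
\end{proof}

\begin{lemma}\label{lem:order}
If $\vp$ contains no pair of antipodal points, every eigensection $f$ satisfies $\min_{p\in\vp}\vn_p(f)\le 2n-2$.
\end{lemma}

\begin{proof}
Suppose that the minimum is $k\ge2n-1$, attained at $p_0$. Let $p_1,\dots,p_{2n-1}$ be the other points, and let $X_j(x)=p_j\times x$. Then $X_j(p_j)=0$ and $X_j(p_0)\ne0$. Consider
\[
g=X_1^{\,k-2n+2}X_2\cdots X_{2n-1}f .
\]
There are $k$ derivatives here. By Lemma \ref{lem:lower}, each lowers every order by at most one, so each is applied to a critical eigensection and $g\in V_\lam$. All $k$ of them lower the order at $p_0$, whereas $X_j$ does not lower the order at $p_j$. Hence $a_{p_0}(g)\ne0$ and $a_{p_j}(g)=0$ for $j\ge1$. Applied to the pair $(g,g)$, the identity \eqref{eq:green} now says that $\re(a_{p_0}(g)^2\xi)=0$ for every complex number $\xi$. This is a contradiction.
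\end{proof}

\section{Polygonal configurations and critical eigensections}

In this section, we obtain eigensections of $\lbt$ from two boundary value problems on a lune, and show that a common eigenvalue of the two problems is critical. Reductions of this kind appear in \cite[Sections 5.1 and 5.3]{CH24}, and for Aharonov--Bohm operators in \cite{AFL20}.

\subsection{Two mixed boundary value problems}

For $t\in[0,\pi]$, define a lune $\Omega$ and an arc $\Gamma_t\subset\pa\Omega$ by
\[
\Omega=\{0<\varphi<\tfrac{\pi}{2n}\},\qquad \Gamma_t=\{\varphi=0,\ 0<\theta<t\}.
\]
Consider the closed subspaces of the real Sobolev space $H^1(\Omega)$
\[
H_t^+=\{u: u=0\text{ on }\Gamma_t\},\qquad
H_t^-=\{u: u=0\text{ on }\pa\Omega\setminus\Gamma_t\},
\]
where boundary values are traces. Since $H^1(\Omega)\subset L^2(\Omega)$ is compact, the form $\int_\Omega|du|^2$ on $H_t^\pm$ has eigenvalues
\[
\lam_1^\pm(t)\le\lam_2^\pm(t)\le\cdots\longrightarrow\infty,
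\]
repeated according to multiplicity. We write $E_t^\pm(\lam)$ for the eigenspaces. Functions in $E_t^+(\lam)$ satisfy the Dirichlet condition on $\Gamma_t$ and the Neumann condition on the rest of $\pa\Omega$. For $E_t^-(\lam)$ the two conditions are exchanged.

For $0<t<\pi$, we use at $p_j\in\vp(t)$ the Mercator coordinate
\[
z_j=\log\frac{\tan(\theta/2)}{\tan(t/2)}+i\Big(\varphi-\frac{j\pi}{n}\Big).
\]
The rotation field $\pa_\varphi$ satisfies $\pa_\varphi z_j=i$ for every $j$.

\begin{lemma}\label{lem:reflect}
Let $0<t<\pi$. Reflection identifies $E_t^\pm(\lam)$ with a subspace of the eigenspace $V_\lam$ of $\lbt$. For a nonzero element of $E_t^\pm(\lam)$, the numbers $k$ and $a$ in \eqref{eq:expansion} are the same at all the points $p_j$, and $\bar a=\pm a$.
\end{lemma}

\begin{proof}
Extend $u\in E_t^\pm(\lam)$ to a function $F$ by the rules
\begin{equation}\label{eq:symmetry}
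F(\theta,-\varphi)=\pm F(\theta,\varphi),\qquad F(\theta,\varphi+\pi/n)=F(\theta,\varphi).
\end{equation}
Thus $F$ is even across all the meridians $\varphi\in\frac{\pi}{2n}\mathbb Z$, or odd across all of them. A solution continues smoothly across a Neumann arc by even reflection, and across a Dirichlet arc by odd reflection. Consequently, $F$ is a smooth solution away from the south pole and the $2n$ closed meridian arcs joining the north pole to the points $p_j$. Across the interior of each of these arcs, the smooth continuation of $F$ is $-F$.

Cut the trivial line bundle along these arcs and reglue it by $-1$. The monodromy of the new bundle is $-1$ around each $p_j$, and $(-1)^{2n}=1$ around the north pole, so this bundle is $\lbt$. The function $F$ defines a finite energy section of it which solves the eigenvalue equation away from the poles. The poles are removable, so this section belongs to $V_\lam$.

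Near $p_j$ the cut is the negative real axis of $z_j$, and we expand $F$ using the principal branch of $z_j^{1/2}$. The second rule in \eqref{eq:symmetry} shows that the expansion does not depend on $j$. The first rule reads $F(\bar z_j)=\pm F(z_j)$, and gives $\bar a=\pm a$.
\end{proof}

\subsection{Common eigenvalues and multiplicities}

\begin{proposition}\label{prop:key}
Let $0<t<\pi$.
\begin{enumerate}[label=(\roman*)]
\item If $E_t^+(\lam)$ and $E_t^-(\lam)$ are both nonzero, then $\lbt$ has a non-degenerate critical eigensection with eigenvalue $\lam$.
\item If $t\ne\pi/2$, then $\dim E_t^+(\lam)\le2n-1$ for every $\lam$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose nonzero $f^\pm\in E_t^\pm(\lam)$. By Lemma \ref{lem:reflect}, there are real numbers $\alpha,\beta$ such that $a_{p_j}(f^+)=\alpha$ and $a_{p_j}(f^-)=i\beta$ for all $j$. With $X=\pa_\varphi$, the identity \eqref{eq:green} becomes $-2n\alpha\beta=0$. So one of $f^\pm$, call it $f$, has the same order $k\ge1$ at every $p_j$. By Lemma \ref{lem:lower}, $\pa_\varphi^{k-1}f$ is an eigensection of order exactly $1$ at every $p_j$.

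(ii) The configuration $\vp(t)$ lies in an open hemisphere, so it contains no antipodal pair. By Lemmas \ref{lem:order} and \ref{lem:reflect}, a nonzero element of $E_t^+(\lam)$ has order at most $2n-2$ at $p_0$. Its leading coefficient is real, so raising the order at $p_0$ by one imposes at most one real linear condition. After $2n-1$ such conditions only $0$ remains.
\end{proof}

\section{Spectral variation and the existence theorem}

In this section, we follow the eigenvalues $\lam_k^\pm(t)$ from $t=0$ to $t=\pi$ and count their crossings.

\subsection{Continuity and endpoint values}

The first lemma is an instance of the classical convergence of variational problems on varying subspaces \cite{Mos69}.

\begin{lemma}\label{lem:continuity}
Each function $\lam_k^\pm$ is continuous on $[0,\pi]$.
\end{lemma}

\begin{proof}
Fix a sign and omit it from the notation. Let $P_t$ be the orthogonal projection of $H^1(\Omega)$ onto $H_t$, and let $K$ be the compact positive operator on $H^1(\Omega)$ defined by $\langle Ku,v\rangle_{H^1}=\int_\Omega uv$. The $k$-th largest eigenvalue of $P_tKP_t$ is $(1+\lam_k(t))^{-1}$. It suffices to show that $P_t$ is strongly continuous in $t$. Indeed, $P_tKP_t$ is then norm continuous because $K$ is compact, and its eigenvalues are continuous by the min-max principle.

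The spaces $H_s$ are nested. Hence, as $s\to t$ from one side, $P_s$ converges strongly to the projection onto either the intersection of these $H_s$ or the closure of their union. We check that in both cases this space is $H_t$.

In the first case, the sets on which the trace must vanish increase to the corresponding set for $H_t$, up to a point. So the intersection is $H_t$. In the second case, let $x$ be the point $(\theta,\varphi)=(t,0)$, which is a pole if $t\in\{0,\pi\}$. A function in $H_t$ that vanishes near $x$ belongs to $H_s$ for all $s$ close to $t$. Such functions are dense in $H_t$: bounded functions are dense by truncation, and for bounded $u$ we have $\chi_\epsilon u\to u$ in $H^1(\Omega)$ by \eqref{eq:cutoff}.
\end{proof}

Let $d_1\le d_2\le\cdots$ be the list of the numbers $2n\nu+m$, one for each pair of integers $\nu,m\ge0$. Each integer $d\ge0$ occurs exactly $\lfloor d/2n\rfloor+1$ times, and in particular $d_{k+1}-d_k\in\{0,1\}$. Put $\Lambda(d)=d(d+1)$.

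\begin{lemma}\label{lem:ends}
For every $k\ge1$,
\[
\lam_k^+(0)=\Lambda(d_k),\qquad\lam_k^-(0)=\Lambda(d_k+2n),\qquad\lam_k^+(\pi)=\lam_k^-(\pi)=\Lambda(d_k+n).
\]
\end{lemma}

\begin{proof}
For $t\in\{0,\pi\}$, each side of the lune carries a single boundary condition, so we can separate variables. The angular factors are as follows, with $\nu=0,1,2,\dots$
\[
\begin{array}{|c|c|c|c|c|}
\hline
 &\varphi=0&\varphi=\pi/2n&\text{angular factor}&\mu\\
\hline
H_0^+&\text{Neumann}&\text{Neumann}&\cos\mu\varphi&2n\nu\\
H_0^-&\text{Dirichlet}&\text{Dirichlet}&\sin\mu\varphi&2n\nu+2n\\
H_\pi^+&\text{Dirichlet}&\text{Neumann}&\sin\mu\varphi&2n\nu+n\\
H_\pi^-&\text{Neumann}&\text{Dirichlet}&\cos\mu\varphi&2n\nu+n\\
\hline
\end{array}
\]
In each row, the angular factors form an orthogonal basis of $L^2(0,\pi/2n)$. For each $\mu$, the associated Legendre functions $P^\mu_{\mu+m}(\cos\theta)$, $m\ge0$, form an orthogonal basis of $L^2((0,\pi),\sin\theta\,d\theta)$. The products are therefore a complete system of eigenfunctions. They are spherical harmonics, with eigenvalues $\Lambda(\mu+m)$.
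\end{proof}

\subsection{Counting the crossings}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $0<d_j-d_k<2n$. By Lemma \ref{lem:ends}, the function $\lam_j^+-\lam_k^-$ is negative at $0$ and positive at $\pi$. Thus Lemma \ref{lem:continuity} gives
\begin{equation}\label{eq:cross}
0<d_j-d_k<2n\quad\Longrightarrow\quad\lam_j^+(t)=\lam_k^-(t)\ \text{ for some }t\in(0,\pi).
\end{equation}

Since $\lam_k^-(\pi/2)\to\infty$, there are arbitrarily large $k$ with
\begin{equation}\label{eq:gap}
\lam_k^-(\pi/2)<\lam_{k+1}^-(\pi/2).
\end{equation}
Fix such a $k$, and let $J=\{j:d_j=d_k+2\}$, so that $|J|>d_k/2n$. For each $j\in J$, use \eqref{eq:gap} to choose $k_j\in\{k,k+1\}$ with $\lam_{k_j}^-(\pi/2)\ne\lam_j^+(\pi/2)$. We have $d_j-d_{k_j}\in\{1,2\}$, and $2<2n$. By \eqref{eq:cross}, there is $t_j\in(0,\pi)$ with
\[
\lam_j^+(t_j)=\lam_{k_j}^-(t_j),
\]
and $t_j\ne\pi/2$ by the choice of $k_j$. By Proposition \ref{prop:key}(i), $\vp(t_j)$ carries a non-degenerate critical eigensection.

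Indices $j$ with the same pair $(t_j,k_j)$ have the same eigenvalue $\lam_j^+(t_j)$. By Proposition \ref{prop:key}(ii), at most $2n-1$ indices share one pair. As $k_j$ takes at most two values, the number of distinct $t_j$ is at least
\[
\frac{|J|}{2(2n-1)}>\frac{d_k}{4n(2n-1)}.
\]
This tends to infinity with $k$, which proves the first assertion. Finally, the Euclidean diameter of $\vp(t)$ is $2\sin t$, so each congruence class contains at most two of the configurations $\vp(t)$.
\end{proof}

We close with two remarks.

\begin{enumerate}[label=(\roman*)]
\item The hypothesis $n>1$ enters only through the inequality $2<2n$. For $n=1$ the crossings \eqref{eq:cross} still exist, but Lemma \ref{lem:order} forces all of them to occur at $t=\pi/2$, where $\vp(t)$ is an antipodal pair.

\item The proof is quantitative. The spaces $H_t^-$ increase with $t$, so $\Lambda(d_k+n)\le\lam_k^-(t)\le\Lambda(d_k+2n)$. Given an integer $l\ge0$, choose $k',k''$ with $d_{k'}=l$ and $d_{k''}=l+n+1$. Then $\lam_{k'}^-(\pi/2)<\lam_{k''}^-(\pi/2)$, so \eqref{eq:gap} holds for some $k$ with $k'\le k<k''$. Hence more than $l/(4n(2n-1))$ of the polygons $\vp(t)$ have a non-degenerate critical eigensection with eigenvalue in $[\Lambda(l+n),\Lambda(l+3n+1)]$. The count in \cite[Section 6.2]{CH24} is also linear in $l$, with a larger constant.
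\end{enumerate}

\end{document}
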